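# A short proof of the Cheskidov–Dai determining wavenumber theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheskidov and Dai proved that two complete bounded Leray–Hopf solutions of the 3D Navier–Stokes equations coincide if they agree below a time-dependent wavenumber whose average is controlled by Kolmogorov's dissipation number. We give a short, self-contained proof for the whole range of their parameter $\delta$. We measure the difference of the solutions in $\dot H^{-1/2}$, where the nonlinear term needs only two elementary estimates and no paraproduct decomposition. The proof gives an explicit constant, and it applies to a wavenumber that is independent of $\delta$ and never larger than theirs.

## 1. Introduction

### Setting

Consider
$$\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=f,\qquad \operatorname{div}u=0$$
on $\mathbb T^3=(\mathbb R/L\mathbb Z)^3$. A *weak solution* on an interval $I$ is a zero-mean field $u\in C(I;L^2_{\rm weak})\cap L^2_{\rm loc}(I;H^1)$ that solves these equations in distributions. All solutions have the same zero-mean force $f\in L^2_{\rm loc}(I;H^{-1})$. Leray–Hopf solutions are weak solutions that also satisfy an energy inequality, which we will not need. A solution is *complete* if $I=\mathbb R$.

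We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. Vectors and matrices carry the Euclidean norm. Fourier coefficients $\hat u(\xi)$ refer to the orthonormal basis $L^{-3/2}e^{i\xi\cdot x}$, where $\xi=\kappa_0k$, $k\in\mathbb Z^3$ and $\kappa_0=2\pi/L$. The operator $D=\sqrt{-\Delta}$ multiplies $\hat u(\xi)$ by $|\xi|$.

As in [CD], fix a smooth radial $\chi\ge0$ with $\chi(k)=1$ for $|k|\le 3/4$ and $\chi(k)=0$ for $|k|\ge1$, and set
$$\lambda_q=2^q/L,\qquad \widehat{u_{\le q}}(\xi)=\chi(2^{-q-1}k)\,\hat u(\xi),\qquad u_p=u_{\le p}-u_{\le p-1}.$$
The multiplier $\chi(2^{-q-1}k)$ equals $1$ for $|\xi|\le3\pi\lambda_q$. Since $3\pi>8$, we have in particular
$$\widehat{u_{\le q}}(\xi)=\hat u(\xi)\ \text{ for }|\xi|\le4\lambda_q,\qquad\quad \widehat{u_p}(\xi)=0\ \text{ for }|\xi|\le4\lambda_p. \tag{1}$$

For $0<\delta\le3$ and $c_0>0$, the Cheskidov–Dai wavenumber $\Lambda_u(t)$ is the least $\lambda_q$, $q\ge0$, such that
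$$2^{(p-q)(\delta-1)/2}\lambda_q^{-1}\|u_p(t)\|_\infty<c_0\nu\quad\text{for all }p>q,\qquad \lambda_q^{-2}\|\nabla u_{\le q}(t)\|_\infty<c_0\nu. \tag{2}$$
We use the conventions $\min\emptyset=\infty$ and $u_{\le\infty}=u$.

The following is the main theorem of [CD], where $c_0$ is an unspecified small constant depending on $\delta$.

**Theorem 1.** *Let $0<\delta\le3$ and $0<c_0\le\sqrt\delta/12$. Let $u,v$ be complete Leray–Hopf solutions bounded in $L^2$, and let $\lambda_{Q(t)}=\max\{\Lambda_u(t),\Lambda_v(t)\}$. If*
$$u(t)_{\le Q(t)}=v(t)_{\le Q(t)}\qquad\text{for all }t<0,$$
*then $u(t)=v(t)$ for all $t\le0$.*

### Previous results

Determining modes were introduced by Foias and Prodi [FP] in two dimensions. Constantin, Foias, Manley and Temam [CFMT] treated 3D solutions that are uniformly bounded in $H^1$. Three later works treat weak solutions and compare the average wavenumber with Kolmogorov's number $\kappa_{\rm d}$, which depends on an intermittency dimension $d\in[0,3]$ (see Section 3).

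- Cheskidov, Dai and Kavlie [CDK] found a time-dependent determining wavenumber whose average is bounded by $\kappa_{\rm d}$ when $d=0$. Its definition differs from (2).
- Cheskidov and Dai [CD] proved Theorem 1 and the bound $\langle\Lambda_u\rangle-\lambda_0\le C_{\delta,d}\,\kappa_{\rm d}$ for $\delta\le d<3$, with a logarithmic correction at $d=3$.
- Cheskidov and Peng [CP] minimized over a two-parameter family of $L^r$-based wavenumbers that includes (2). With a somewhat different definition of $d$, their bound is $C\kappa_{\rm d}\min\{\ln^2(L\kappa_{\rm d}),d^{-2}\}$ for $0\le d\le3$.

The proofs of Theorem 1 known to me are those of [CD] and [CP], and they follow the same scheme. They estimate $w=u-v$ block by block in a space $H^s$, with $s\le0$ depending on $\delta$. Bony's formula splits the nonlinearity into six sums, which are subdivided into eleven terms. These are handled with a quoted dyadic commutator estimate and repeated discrete convolution inequalities.

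### What is new

We keep from [CD] the idea of absorbing the nonlinearity into the dissipation in a weak norm of $w$. The new observation is that, in the exact norm $\|D^{-1/2}w\|$, the whole paraproduct analysis can be dropped. There are two reasons.

1. The gradient of the test function $D^{-1}w$ has Fourier coefficients of the same size as those of $w$. One Cauchy–Schwarz estimate therefore covers every interaction with the high modes of $u$ and $v$.
2. The operator $D$ is the Dirichlet-to-Neumann map. Transport by the low modes is therefore controlled by an integration by parts on the harmonic extension.

The transport inequality in the second step, (7) below, is itself known. It is a form of Calderón's commutator estimate [Ca]. Our proof of it is the Rellich, or stress-energy, argument used for Riesz energies in [Du, RS]; see also [LS] for commutator estimates by harmonic extension. We give the argument in full.

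Besides Plancherel's theorem, Cauchy–Schwarz and integration by parts, the proof uses only the embedding $H^1\subset L^4$, to ensure that the integrals converge.

The argument proves more than Theorem 1. Define
$$R_q(u)=\frac{\|\nabla u_{\le q}\|_\infty}{\lambda_q^2}+\Bigg(\sum_{p>q}\frac{\|u_p\|_\infty^2}{\lambda_p\lambda_q}\Bigg)^{1/2},\qquad \Lambda_u^*(t)=\min\Big\{\lambda_q:\ q\ge0,\ R_q(u(t))\le\frac\nu4\Big\}.$$
We will see that $\Lambda_u^*\le\Lambda_u$ for every $\delta$ and $c_0$ allowed in Theorem 1.

**Theorem 2.** *Let $u,v$ be weak solutions on $I$, and let $w=u-v$. Suppose that, for almost every $t\in I$,*
$$\hat w(\xi,t)=0\qquad\text{whenever }|\xi|\le4\max\{\Lambda_u^*(t),\Lambda_v^*(t)\}.$$
*Then, for all $t_0\le t$ in $I$,*
$$\|D^{-1/2}w(t)\|^2\le e^{-\nu\kappa_0^2(t-t_0)}\|D^{-1/2}w(t_0)\|^2.$$

Section 2 contains the complete proofs of both theorems. Section 3, which is not needed for them, recovers the bounds of [CD] on $\langle\Lambda_u\rangle$ in terms of $\kappa_{\rm d}$. It also shows that $\Lambda_u^*$ satisfies these bounds with no loss as $d\to0$.

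## 2. The proof

**Lemma.** *Let $u,w\in H^1$ be divergence free, let $q\ge0$, and suppose that $\hat w(\xi)=0$ for $|\xi|\le4\lambda_q$. Put $z=D^{-1}w$ and $S=\frac12(\nabla z+\nabla z^{T})$. Then*
$$|(u,Sw)|\le R_q(u)\,\|D^{1/2}w\|^2.$$

*Proof.* Write $X=\|D^{1/2}w\|$. The assumption on $\hat w$ gives
$$\|D^sw\|\le(4\lambda_q)^{s-1/2}X\qquad\text{for }s\le\tfrac12. \tag{3}$$
Also $|\hat S(\xi)|\le|\hat w(\xi)|$. Hence $S,w\in H^1\subset L^4$, so $Sw\in L^2$, and we may pair $Sw$ term by term with the $L^2$-convergent series $u=u_{\le q}+\sum_{p>q}u_p$.

*High modes.* Let $\Pi_p$ be the orthogonal projection onto the frequencies $|\xi|>2\lambda_p$. The product $(S-\Pi_pS)(w-\Pi_pw)$ has only frequencies $|\xi|\le4\lambda_p$, so by (1) it is orthogonal to $u_p$. Subtracting it from $Sw$ and using $|\hat S|\le|\hat w|$, we get
$$|(u_p,Sw)|=\big|\big(u_p,\ (\Pi_pS)\,w+(S-\Pi_pS)\,\Pi_pw\big)\big|\le2\|u_p\|_\infty\|w\|\,\|\Pi_pw\|.$$
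For each $\xi$, the dyadic numbers $\lambda_p<|\xi|/2$ add up to at most $|\xi|$. Thus $\sum_p\lambda_p\|\Pi_pw\|^2\le X^2$. By (3), $2\|w\|\le\lambda_q^{-1/2}X$. Cauchy–Schwarz in $p$ now gives
$$\sum_{p>q}|(u_p,Sw)|\le\Bigg(\sum_{p>q}\frac{\|u_p\|_\infty^2}{\lambda_p\lambda_q}\Bigg)^{1/2}X^2. \tag{4}$$

*Low modes.* Let $a=u_{\le q}$, a smooth divergence-free field. Since $\operatorname{div}w=0$,
$$2(a,Sw)=(a\cdot\nabla z,w)+(w\cdot\nabla z,a)=(a\cdot\nabla z,Dz)-(w\cdot\nabla a,z). \tag{5}$$
The last term satisfies
$$|(w\cdot\nabla a,z)|\le\|\nabla a\|_\infty\|w\|\,\|D^{-1}w\|. \tag{6}$$
For the other term, let $Z(y)=e^{-yD}z$ and $g(y)=(a\cdot\nabla Z,DZ)$ for $y\ge0$. The function $g$ is continuous and tends to $0$ at infinity. For $y>0$ the field $Z$ is smooth, with $\partial_yZ=-DZ$ and $\partial_yDZ=\Delta Z$. Hence
$$g'(y)=-(a\cdot\nabla DZ,DZ)+(a\cdot\nabla Z,\Delta Z)=-\sum_{i=1}^3\big((\partial_ia)\cdot\nabla Z,\ \partial_iZ\big).$$
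Here we integrated by parts and used $(a\cdot\nabla h,h)=0$ for $h=DZ$ and $h=\partial_iZ$. Since $\|\nabla Z\|=\|e^{-yD}w\|$, it follows that
$$|(a\cdot\nabla z,Dz)|=|g(0)|\le\|\nabla a\|_\infty\int_0^\infty\|e^{-yD}w\|^2\,dy=\tfrac12\|\nabla a\|_\infty\|D^{-1/2}w\|^2. \tag{7}$$
By (3), the right sides of (6) and (7) are each at most $\lambda_q^{-2}\|\nabla a\|_\infty X^2$. By (5), so is $|(a,Sw)|$. Adding (4) proves the lemma. $\square$

**Proof of Theorem 2.** Define $z$ and $S$ from $w(t)$ as in the lemma, and put $E=\|D^{-1/2}w\|^2$ and $X=\|D^{1/2}w\|$. Up to a pressure gradient,
$$\partial_tw-\nu\Delta w=-\operatorname{div}F,\qquad F=u\otimes u-v\otimes v.$$
The tensor $F$ is symmetric, and it lies in $L^1_{\rm loc}(I;L^2)$ because $H^1\subset L^4$. So each $\hat w(\xi,\cdot)$ is locally absolutely continuous. Multiplying its equation by $\overline{\hat z(\xi)}$, which is orthogonal to $\xi$, removes the pressure and gives
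$$\frac12\frac{d}{dt}\frac{|\hat w|^2}{|\xi|}+\nu|\xi|\,|\hat w|^2=\operatorname{Re}\big(\hat F:\overline{\hat S}\big)\qquad(\xi\ne0).$$
We have $\sum_\xi|\hat F||\hat S|\le\|F\|\,\|w\|\in L^1_{\rm loc}(I)$, so we may integrate in time and sum over $\xi$. Thus $E$ is locally absolutely continuous and, for almost every $t$,
$$\tfrac12E'+\nu X^2=(u,Su)-(v,Sv)=(u,Sw)+(v,Sw). \tag{8}$$
The last equality uses the symmetry of $S$.

Fix a time at which (8) and the hypothesis hold and $u,v\in H^1$. If $\Lambda_u^*$ or $\Lambda_v^*$ is infinite, then $w=0$ and the right side of (8) vanishes. Otherwise, apply the lemma to $u$ with $\lambda_q=\Lambda_u^*$ and to $v$ with $\lambda_q=\Lambda_v^*$. In either case the right side of (8) is at most $\frac\nu2X^2$. Therefore
$$E'\le-\nu X^2\le-\nu\kappa_0^2E$$
almost everywhere, so $e^{\nu\kappa_0^2t}E(t)$ is nonincreasing. $\square$

**Proof of Theorem 1.** If $q$ satisfies (2), then $\|u_p\|_\infty^2/(\lambda_p\lambda_q)\le(c_0\nu)^2\,2^{-\delta(p-q)}$ for all $p>q$. Summing the geometric series, and using $2^\delta-1\ge\delta\ln2$ and $\delta\le3$, we find
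$$R_q(u)\le c_0\nu\Big(1+\frac1{\sqrt{2^\delta-1}}\Big)\le\frac{3c_0\nu}{\sqrt\delta}\le\frac\nu4.$$
Hence $\Lambda_u^*\le\Lambda_u$, and likewise $\Lambda_v^*\le\Lambda_v$. By (1), the hypothesis $w_{\le Q}=0$ gives $\hat w(\xi)=0$ for $|\xi|\le4\lambda_Q$. So Theorem 2 applies on $(-\infty,0]$, and for $t_0\le t\le0$,
$$\|D^{-1/2}w(t)\|^2\le\kappa_0^{-1}e^{-\nu\kappa_0^2(t-t_0)}\|w(t_0)\|^2.$$
Since $w$ is bounded in $L^2$, letting $t_0\to-\infty$ gives $w(t)=0$. $\square$

## 3. Comparison with Kolmogorov's number

Let $u$ be a weak solution, and let $\langle\cdot\rangle$ denote the average over a fixed compact time interval. For $0\le d\le3$ put
$$\kappa_{\rm d}=\Big(\frac{\lambda_0^d\langle\|\nabla u\|^2\rangle}{\nu^2}\Big)^{1/(d+1)},\qquad M_d=\sum_{p\ge0}\lambda_p^{d-1}\|u_p\|_\infty^2.$$
We assume that
$$\langle M_d\rangle\le K\lambda_0^d\langle\|\nabla u\|^2\rangle=K\nu^2\kappa_{\rm d}^{\,d+1}. \tag{9}$$

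In [CD], the intermittency dimension is the supremum of those $s$ for which $\langle M_s\rangle\le C_{\rm B}^{3-s}\lambda_0^s\langle\sum_p\lambda_p^2\|u_p\|^2\rangle$, where $C_{\rm B}$ is a Bernstein constant. By Fatou's lemma, (9) holds when $d$ is that dimension, with $K$ depending only on $\chi$. For $d=0$, (9) holds for every weak solution by Bernstein's inequality.

**Proposition 3.** *Assume (9). Let $\Lambda=\Lambda_u^*$, or let $\Lambda=\Lambda_u$ with $\delta\le d$. Then*
$$\langle\Lambda\rangle-\lambda_0\le C\Big(\frac K{3-d}\Big)^{1/(d+1)}\kappa_{\rm d}\quad\text{if }d<3,\qquad \Big\langle\frac{\Lambda-\lambda_0}{(\log(\Lambda/\lambda_0))^{1/4}}\Big\rangle\le CK^{1/4}\kappa_{\rm d}\quad\text{if }d=3,$$
*where the quotient is read as $0$ when $\Lambda=\lambda_0$. For $\Lambda_u^*$ the constant $C$ depends only on $\chi$. For $\Lambda_u$ it also depends on $c_0$.*

*Proof.* By (9), $M_d<\infty$ at almost every time. Fix such a time and set $m_q=M_d^{1/2}\lambda_q^{-(d+1)/2}$. The definition of $M_d$ gives
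$$\sum_{p>q}\frac{\|u_p\|_\infty^2}{\lambda_p\lambda_q}\le m_q^2,\qquad 2^{(p-q)(\delta-1)/2}\lambda_q^{-1}\|u_p\|_\infty\le2^{(p-q)(\delta-d)/2}m_q.$$
The last quantity is at most $m_q$ when $p>q$ and $\delta\le d$. Bernstein's inequality $\|\nabla u_p\|_\infty\le C\lambda_p\|u_p\|_\infty$ and Cauchy–Schwarz give
$$\lambda_q^{-2}\|\nabla u_{\le q}\|_\infty\le C\theta_q^{1/2}m_q,\qquad 1\le\theta_q:=\sum_{j=0}^q2^{-j(3-d)}\le C\min\Big\{q+1,\frac1{3-d}\Big\}.$$
Consequently, if $q$ fails the condition defining $\Lambda$, then $\nu\le C\theta_q^{1/2}m_q$.

This inequality is false for large $q$, so $\Lambda=\lambda_Q$ is finite. If $Q\ge1$, it holds for $q=Q-1$, and hence
$$\Lambda^{d+1}\le C\min\Big\{Q,\frac1{3-d}\Big\}\frac{M_d}{\nu^2},\qquad Q=\log_2(\Lambda/\lambda_0).$$
Times with $Q=0$ contribute nothing to the left sides of the claimed bounds. Take $(d+1)$-th roots, divide by $Q^{1/4}$ if $d=3$, and average. Jensen's inequality $\langle M_d^{1/(d+1)}\rangle\le\langle M_d\rangle^{1/(d+1)}$ and (9) finish the proof. $\square$

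Thus the single wavenumber $\Lambda_u^*$ satisfies the Kolmogorov bound of [CDK] at $d=0$ and those of [CD] for all $d>0$, with a constant that stays bounded as $d\to0$. At $d=3$ we retain the logarithm of [CD], which does not appear in the bound stated in [CP].
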